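\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\VD}{\mathrm{VD}}
\newcommand{\RVD}{\mathrm{RVD}}
\newcommand{\UJS}{\mathrm{UJS}}
\newcommand{\PI}{\mathrm{PI}(\phi)}
\newcommand{\CAP}{\mathrm{Cap}(\phi)_{\le}}
\newcommand{\CS}{\mathrm{CS}(\phi)}
\newcommand{\CSJ}{\mathrm{CSJ}(\phi)}
\newcommand{\FT}{\mathrm{FT}(\phi)}
\newcommand{\TJ}{\mathrm{TJ}(\phi)}
\newcommand{\JP}{\mathrm{J}(\phi)}
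\newcommand{\HK}{\mathrm{HK}(\phi)}
\newcommand{\PHI}{\mathrm{PHI}(\phi)}

\title{The resistance conjecture for Dirichlet forms with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary regular Dirichlet form without killing that satisfies a Poincar\'e inequality on a doubling space. We prove that the cutoff Sobolev inequality is equivalent to the capacity upper bound together with a form bound on the tails of the jump measure, and that the tail condition cannot be omitted. This settles the remaining cases of a conjecture of M.~Murugan: capacity upper bounds can replace the cutoff Sobolev inequality in the characterizations of parabolic Harnack inequalities and two-sided heat kernel estimates for processes with jumps, but not in those of heat kernel upper bounds. We also characterize stable-like heat kernel estimates under volume doubling alone, and we show that the indices for which they occur on a given space form an open interval with an explicit geometric endpoint.
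\end{abstract}

\section{Introduction}

On a Riemannian manifold, the parabolic Harnack inequality is equivalent to volume doubling together with the Poincar\'e inequality \cite{Gri,Sal}. When the time needed to cross a ball of radius $r$ is not of order $r^2$, a third hypothesis is required. Barlow and Bass \cite{BB} found one, the \textbf{cutoff Sobolev inequality}. Versions of it enter the stable characterizations of:
\begin{enumerate}[(i)]
\item two-sided heat kernel estimates and the parabolic Harnack inequality for diffusions \cite{BB,GHL};
\item stable-like heat kernel estimates for pure jump processes \cite{CKW21,GHH18};
\item the parabolic Harnack inequality for pure jump processes \cite{CKW20a};
\item two-sided heat kernel estimates and the parabolic Harnack inequality for diffusions with jumps \cite{CKW20b};
\item heat kernel upper bounds for diffusions \cite{AB}, pure jump processes \cite{CKW21} and diffusions with jumps \cite{CKW20b}.
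\end{enumerate}
The cutoff Sobolev inequality must be checked against every function of finite energy, whereas a capacity upper bound asks for one test function per ball. That the latter should suffice was conjectured in \cite{GHL} for (i), where it is called the resistance conjecture, and in \cite{GHH18} for (ii). Eriksson-Bique \cite{Eri} proved the first conjecture by a method he named Whitney blending. Murugan \cite{Mur} adapted the method to prove the second, assuming a quasi reverse volume doubling property, and proposed the same conjecture in all the other settings. Gao, Song, Yu and Zhang \cite{GSYZ} have since disproved it for upper bounds for diffusions.

The proof in \cite{Eri} requires locality, and the proof in \cite{Mur} requires matching pointwise bounds on a jump kernel. Neither covers (iii) or (iv). We give a form of the blending argument that needs neither hypothesis, and obtain the following results.
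\begin{enumerate}[(A)]
\item Under volume doubling and the Poincar\'e inequality, we find the exact condition on the jumps under which the capacity upper bound gives the cutoff Sobolev inequality (Theorems \ref{t:main} and \ref{t:annulus}). The form may have both a local and a jump part, and the jump measure may be singular.
\item The conjecture of \cite{Mur} is true in (iii) and (iv) (Theorem \ref{t:phi}), and false in the two remaining cases of (v) (Proposition \ref{p:examples}).
\item In (ii), no form of reverse volume doubling is needed (Theorem \ref{t:hk}).
\item In (ii), the capacity bound for the form with maximal domain is equivalent to a condition on the metric measure space alone. Stable-like heat kernels of index $\beta$ exist exactly when $0<\beta<\beta_*$, where $\beta_*$ is the decay exponent of certain discrete capacities (Theorem \ref{t:range}).
\end{enumerate}

\subsection{Framework and results}

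Throughout, $(X,d)$ is a complete, locally compact, separable metric space and $m$ is a Radon measure with full support. For an open ball $B=B(x,r)$ we write $\lambda B=B(x,\lambda r)$ and $V(x,r)=m(B)$, and $f_B$ is the $m$-average of $f$ over $B$. \emph{We always assume volume doubling:}
\[
V(x,2r)\le C_D V(x,r)\qquad\text{for all }x\in X,\ r>0. \tag{VD}
\]
In particular, balls are precompact. Reverse volume doubling, $\RVD$, means that $V(x,R)\ge c(R/r)^{\alpha}V(x,r)$ for some $c,\alpha>0$, all $x$ and all $0<r\le R<\infty$. It is assumed only where stated. We fix a \emph{scale function} $\phi$, that is, a homeomorphism of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{e:scale}
C_\phi^{-1}(R/r)^{\beta_1}\le \phi(R)/\phi(r)\le C_\phi (R/r)^{\beta_2},\qquad 0<r\le R .
\end{equation}

Let $(\E,\F)$ be a regular symmetric Dirichlet form on $L^2(X,m)$ without killing part, and let $(P_t)$ be its semigroup. Elements of $\F$ are always taken quasi-continuous. Write $\E(f)=\E(f,f)$ and $\nabla f(y,z)=f(y)-f(z)$. The Beurling--Deny formula reads
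\[
\E(f)=\Gamma_c(f)(X)+\int_{X\times X}|\nabla f|^2\,dJ ,
\]
where $\Gamma_c(f)$ is the energy measure of the strongly local part and $J$ is a symmetric Radon measure off the diagonal. The form is \emph{pure jump} if $\Gamma_c\equiv0$. For Borel $U\subset X$, put
\[
\Gamma(f)(U)=\Gamma_c(f)(U)+\int_{U\times X}|\nabla f|^2\,dJ,\qquad
\E_U(f)=\Gamma_c(f)(U)+\int_{U\times U}|\nabla f|^2\,dJ .
\]
A \emph{cutoff function} for $U\subset W$ is a function $\psi\in\F$ with $0\le\psi\le1$, $\psi=1$ quasi-everywhere (q.e.) on $U$, and $\psi=0$ q.e.\ on $W^c$.

\begin{definition}\label{d:cond}
Each condition below asks for constants $C,A\ge1$ such that the statement holds for every ball $B=B(x,r)$.
\begin{enumerate}[(i)]
\item \textbf{Poincar\'e inequality} $\PI$: for all $f\in\F$, $\int_B(f-f_B)^2\,dm\le C\phi(r)\E_{AB}(f)$.
\item \textbf{Capacity upper bound} $\CAP$: some cutoff function $\psi$ for $B\subset2B$ satisfies $\E(\psi)\le Cm(B)/\phi(r)$.
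\item \textbf{Cutoff Sobolev inequality} $\CS$: some cutoff function $\psi$ for $B\subset 2B$ satisfies
\[
\int_{3B}f^2\,d\Gamma(\psi)\le C\E_{AB}(f)+\frac{C}{\phi(r)}\int_{AB}f^2\,dm\qquad\text{for all }f\in\F .
\]
\item \textbf{Form-bounded tails} $\FT$:
\[
\int_{B\times(2B)^c}f(y)^2\,J(dy,dz)\le C\E_{AB}(f)+\frac{C}{\phi(r)}\int_{AB}f^2\,dm\qquad\text{for all }f\in\F .
\]
\end{enumerate}
\end{definition}

\begin{definition}
Put $j(y,s)=1/(V(y,s)\phi(s))$.
\begin{enumerate}[(i)]
\item $\JP$ holds if $J$ has a symmetric density with respect to $m\otimes m$ such that $J(y,z)\asymp j(y,d(y,z))$ for $y\ne z$. The two one-sided versions are $\JP_\le$ and $\JP_\ge$.
\item $\TJ$ holds if $J(\{(y,z):y\in S,\ d(y,z)\ge r\})\le Cm(S)/\phi(r)$ for all $r>0$ and all Borel sets $S$ (see \cite{GHH24}).
\item The \textbf{stable-like heat kernel estimate} $\HK$ holds if each $P_t$ has an integral kernel satisfying, almost everywhere,
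\[
p_t(y,z)\asymp t\,j\bigl(y,d(y,z)\vee\phi^{-1}(t)\bigr)=\frac1{V(y,\phi^{-1}(t))}\wedge\frac{t}{V(y,d(y,z))\phi(d(y,z))}.
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{r:basic}
\begin{enumerate}[(a)]
\item Summing over dyadic annuli gives $\JP_\le\Rightarrow\TJ$, and clearly $\TJ\Rightarrow\FT$. Also $\JP_\ge\Rightarrow\PI$, because $j(y,d(y,z))\gtrsim 1/(m(B)\phi(r))$ for $y,z\in B$.
\item Condition $\CAP$ is unchanged if $2$ is replaced by another constant larger than $1$, if ``q.e.'' is replaced by ``a.e.'', or if the centres are restricted to a dense set. To see this, cover $B$ by boundedly many smaller balls and take the maximum of their cutoff functions; compare \cite[Remark 1.4]{Mur}.
\end{enumerate}
\end{remark}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $(\E,\F)$ be a regular Dirichlet form without killing part that satisfies $\PI$, on a space satisfying $\VD$. Then
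\[
\CS\iff \CAP\ \text{ and }\ \FT .
\]
\end{theorem}

Under the pointwise tail bound, the inequality takes the stronger form used in heat kernel theory.

\begin{theorem}\label{t:annulus}
Assume $\VD$, $\PI$, $\CAP$ and $\TJ$. For every $\delta>0$ there is $C_\delta$ with the following property. For all $x\in X$ and $R,r>0$, there is a cutoff function $\psi$ for $B(x,R)\subset B(x,R+r)$ such that, with $U=B(x,R+r)\setminus B(x,R)$,
\begin{equation}\label{e:annulus}
\int_Wf^2\,d\Gamma(\psi)\le\delta\Bigl(\int_U\psi^2\,d\Gamma_c(f)+\int_{U\times U}\psi(y)^2|\nabla f|^2\,J(dy,dz)\Bigr)+\frac{C_\delta}{\phi(r)}\int_Wf^2\,dm
\end{equation}
for all $f\in\F$ and all Borel sets $W\supset U$.
\end{theorem}

\begin{remark}\label{r:ckw}
The condition $\CSJ$ of \cite{CKW21,CKW20a,Mur} asks for \eqref{e:annulus} when $r\le R$ and $W=B(x,R+(1+a)r)$ for a fixed $a\in(0,1]$, with the first term on the right replaced by $C\int_{U\times(W\setminus B(x,R-ar))}|\nabla f|^2dJ$. The cutoff condition of \cite{CKW20b} asks for \eqref{e:annulus} with the same $r,R,W$, with some constant in place of $\delta$, and with $U$ and $U\times U$ enlarged to $B(x,R+r)$ and $B(x,R+r)\times W$. In \cite{CKW21,CKW20a,CKW20b} only almost every $x$ is considered, and $\psi$ may depend on $f$.

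Theorem \ref{t:annulus} implies both conditions. By Remark \ref{r:basic}(a) it therefore contains \cite[Theorem 1.6]{Mur}, which assumes that the form is pure jump and satisfies $\JP$. When $J=0$, Theorem \ref{t:main} is the case $p=2$ of the main theorem of \cite{Eri}.
\end{remark}

The \emph{parabolic Harnack inequality} $\PHI$ asks for $0<c_1<c_2<c_3<c_4$, $c_5\in(0,1)$ and $C$ such that every $u\ge0$ on $[0,\infty)\times X$ that is caloric in $(t_0,t_0+c_4\phi(r))\times B(x,r)$ satisfies $\operatorname{ess\,sup}_{Q_1}u\le C\operatorname{ess\,inf}_{Q_3}u$. Here $Q_k=(t_0+c_k\phi(r),t_0+c_{k+1}\phi(r))\times B(x,c_5r)$, and caloric functions are defined as in \cite{CKW20a}. Condition $\UJS$, from \cite{BBK}, says that $J$ has a symmetric density such that, for almost every $(y,z)$,
\[
J(y,z)\le\frac{C}{V(y,r)}\int_{B(y,r)}J(y',z)\,m(dy'),\qquad 0<r\le d(y,z)/2 .
\]
For diffusions with jumps, \cite{CKW20b} uses $\phi=\phi_c\wedge\phi_j$. Here $\phi_c,\phi_j$ are scale functions equal to $1$ at $1$, with $\phi_c\le\phi_j$ on $(0,1]$, $\phi_c\ge\phi_j$ on $[1,\infty)$, and $\beta_1>1$ for $\phi_c$. Writing $d=d(y,z)$ and $\tau=\phi^{-1}(t)$, the estimate $\mathrm{HK}_-(\phi_c,\phi_j)$ of that paper is
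\[
\frac{\one_{\{d\le c\tau\}}}{V(y,\tau)}+\frac{t\,\one_{\{d>c\tau\}}}{V(y,d)\phi_j(d)}\lesssim p_t(y,z)\lesssim\frac1{V(y,\tau)}\wedge\Bigl(\frac{e^{-\sup_{s>0}(d/s-Ct/\phi_c(s))}}{V(y,\phi_c^{-1}(t))}+\frac{t}{V(y,d)\phi_j(d)}\Bigr).
\]

\begin{theorem}\label{t:phi}
Assume $\VD$ and $\RVD$, and let $J(dy,dz)=J(y,dz)\,m(dy)$ for some kernel.
\begin{enumerate}[(a)]
\item If the form is pure jump, then $\PHI\iff\PI+\CAP+\UJS$.
\item If both parts of the form are non-zero and $\phi=\phi_c\wedge\phi_j$ as above, then the same equivalence holds, and
$\mathrm{HK}_-(\phi_c,\phi_j)\iff\PI+\CAP+\mathrm{J}(\phi_j)$.
\end{enumerate}
\end{theorem}

No upper bound on the jump kernel appears in the characterization of $\PHI$. The hypothesis $\RVD$ comes from \cite{CKW20a,CKW20b}, and we have not removed it from Theorem \ref{t:phi}. We do remove its analogue from \cite[Theorem 1.7]{Mur}. In the next theorem the space may be bounded and may have atoms or arbitrarily large gaps.

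\begin{theorem}\label{t:hk}
For a regular pure jump Dirichlet form on a space satisfying $\VD$,
\[
\HK\iff\JP\ \text{ and }\ \CAP .
\]
\end{theorem}

It remains to ask for which $\phi$ these conditions can hold. For $s>0$ and $\lambda\ge1$, define
\begin{gather*}
Q_s(f)=\iint_{d(y,z)<s}\frac{(f(y)-f(z))^2}{V(y,s)}\,m(dy)\,m(dz),\\
\kappa(x,r,\lambda)=\frac{1}{V(x,r)}\inf\bigl\{Q_{r/\lambda}(\psi):\psi\text{ Borel},\ \one_{B(x,r)}\le\psi\le\one_{B(x,2r)}\bigr\},\\
\omega_\phi(\lambda)=\sup_{x,r}\frac{\phi(r)}{\phi(r/\lambda)}\,\kappa(x,r,\lambda),\qquad
\beta_*=\limsup_{\lambda\to\infty}\frac{-\log\sup_{x,r}\kappa(x,r,\lambda)}{\log\lambda}.
\end{gather*}
No Dirichlet form enters these definitions. Lipschitz test functions show that $\beta_*\ge2$, and $\beta_*=\infty$ on ultrametric spaces. For a jump kernel $J$, let $\widehat\F=\{f\in L^2(X,m):\int|\nabla f|^2dJ<\infty\}$ be the maximal domain.

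\begin{theorem}\label{t:range}
On a space satisfying $\VD$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some regular pure jump Dirichlet form satisfies $\HK$.
\item Every symmetric measurable kernel satisfying $\JP$ defines, on its maximal domain, a regular Dirichlet form satisfying $\HK$.
\item $\liminf_{\lambda\to\infty}\omega_\phi(\lambda)=0$.
\item There are $C,\varepsilon>0$ such that $\omega_\phi(\lambda)\le C\lambda^{-\varepsilon}$ for all $\lambda\ge1$.
\end{enumerate}
In particular, for $\phi(r)=r^\beta$ these statements hold if and only if $0<\beta<\beta_*$.
\end{theorem}

Critical exponents defined by discrete capacities go back to \cite{BK,Kig}, and they were related to non-local forms on self-similar sets in \cite{KL}. Theorem \ref{t:range} assumes neither self-similarity nor the existence of a diffusion.

Finally, we show that the hypotheses above are needed. The \emph{Faber--Krahn inequality} $\mathrm{FK}(\phi)$ says that, for some $C,\vartheta>0$, we have $\|f\|_2^2\le C\phi(r)(m(D)/V(x,r))^{\vartheta}\E(f)$ whenever $D\subset B(x,r)$ is open and $f\in\F$ vanishes q.e.\ outside $D$. It takes the place of $\PI$ in the characterizations (v).

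\begin{prop}\label{p:examples}
\begin{enumerate}[(a)]
\item There is a regular pure jump form on $\mathbb R$ which, for $\phi(r)=r$, satisfies $\JP_\ge$, $\PI$ and $\CAP$, but none of $\FT$, $\CS$ and $\CSJ$.
\item There is a regular Dirichlet form without killing part, on a space with $\VD$ and $\RVD$, which satisfies $\mathrm{FK}(\phi)$, $\JP_\le$ and $\CAP$, but not the bound $p_t(y,z)\lesssim1/V(y,\phi^{-1}(t))$. It can be chosen to be pure jump. It can also be chosen with both parts non-zero and $\phi=\phi_c=\phi_j$.
\end{enumerate}
\end{prop}

Part (b) uses the idea of \cite{GSYZ} of placing a fast space next to a slow one. As there, the resulting form is not irreducible.

\subsection{Outline of the proof}

Theorem \ref{t:main} follows the plan of \cite{Eri,Mur}; see also \cite{Ant}.
\begin{enumerate}
\item An equilibrium potential for $B\subset2B$ satisfies the desired inequality for functions vanishing on $B$ or outside $2B$ (Lemma \ref{l:cacc}).
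\item Every function splits on $3B$ into two such functions, with control of the energy (Lemma \ref{l:blend}).
\end{enumerate}
The new ideas are in the second step. We average $f$ over balls whose radius is small, but positive, on $B$ and grows linearly away from $B$. The result $h$ is a finite combination of elements of $\F$, so no description of the domain is needed. For a jump that is long compared with the local radius, we do not average the jump kernel. We compare $h$ with $f$ at each end of the jump instead, and the error is exactly what $\FT$ and $\PI$ control.

Theorems \ref{t:annulus} and \ref{t:phi} follow by summing cutoff functions over thin annuli. For Theorem \ref{t:hk} we lift the process to $X\times\mathbb Q_2$, where $\RVD$ holds. Theorem \ref{t:range} rests on a hole-filling argument in the length of the jumps.

\medskip\noindent\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in the hypotheses, and $a\asymp b$ if also $b\lesssim a$. We use these standard facts from \cite[Chapters 2 and 3]{FOT} without comment. The measures $\Gamma(f)$ and $J$ ignore polar sets. An inequality that holds a.e.\ on an open set holds q.e.\ there. A convergent sequence in $\F$ has a q.e.\ convergent subsequence. We have $\Gamma_c(f)=\Gamma_c(g)$ on any open set where $f-g$ is constant, and $\Gamma_c(f\vee g)\le\Gamma_c(f)+\Gamma_c(g)$. Cutoff functions are modified on polar sets so that their defining conditions hold everywhere.

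\section{Proofs}

\subsection{Partitions of unity}

\begin{lemma}\label{l:cover}
Let $L\ge8$ and let $\rho:X\to(0,\infty)$ be $(4L)^{-1}$-Lipschitz. There is a finite or infinite sequence of balls $B_i=B(x_i,r_i)$, with $r_i=\rho(x_i)$, having the properties below. We write $i\sim k$ if $2B_i\cap2B_k\neq\emptyset$, and $C$ depends only on $L$ and $C_D$.
\begin{enumerate}[(i)]
\item The $B_i$ cover $X$, each bounded set meets finitely many $2B_i$, and $\sum_i\one_{LB_i}\le C$.
\item $\frac34r_i\le\rho\le\frac54r_i$ on $LB_i$. If $k\sim i$, then $r_k\le2r_i$ and $B_k\subset8B_i$. For each $i$ there are at most $C$ such $k$.
\item If $\one_{B_i}\le\eta_i\le\one_{2B_i}$ for all $i$, then the functions $\chi_i=\max_{k\le i}\eta_k-\max_{k<i}\eta_k$ (an empty maximum is $0$) satisfy
\[
0\le\chi_i\le\one_{2B_i},\qquad\sum_i\chi_i=1,\qquad|\nabla\chi_i|\le\sum_{k\sim i}|\nabla\eta_k| .
\]
If the $\eta_i$ are given by $\CAP$, then $\chi_i\in\F$ and $\E(\chi_i)\lesssim m(B_i)/\phi(r_i)$.
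\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal family for which the balls $\frac13B_i$ are disjoint. Each $y\in X$ then satisfies $d(y,x_i)<(\rho(y)+r_i)/3\le(2r_i+d(y,x_i))/3$ for some $i$, so $y\in B_i$. The bounds for $\rho$ on $LB_i$ follow from the Lipschitz condition, and they give $r_k\le\frac53r_i$ whenever $LB_i$ meets $LB_k$. The counting statements follow from $\VD$ and disjointness, since $\rho$ is bounded above and below on bounded sets. For (iii), the sum telescopes to $\sup_k\eta_k=1$, and $\chi_i=(\eta_i-\max_{k<i,\,k\sim i}\eta_k)^+$. This formula gives the bound for $\nabla\chi_i$, and also $\E(\chi_i)\le2\sum_{k\sim i}\E(\eta_k)$ when the $\eta_k$ lie in $\F$.
\end{proof}

\subsection{Blending}

\begin{lemma}\label{l:blend}
Assume $\CAP$, and assume $\PI$ and $\FT$ with a common constant $A$. For every ball $B=B(x_0,r)$ and every $f\in\F\cap C_c(X)$ there is a bounded $h\in\F$ such that $h=f$ q.e.\ on $B$, $h=0$ q.e.\ on $(2B)^c$, and
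\[
\E(h)\lesssim N:=\E_{5AB}(f)+\frac1{\phi(r)}\int_{5AB}f^2\,dm .
\]
\end{lemma}

\begin{proof}
Put $L=8A^2$ and $\varepsilon=1/(16L)$, and fix $t\in(0,r)$. No implicit constant will depend on $t$. Apply Lemma \ref{l:cover} with
\[
\rho(y)=\varepsilon\bigl(t+(d(x_0,y)-r)^+\bigr)
\]
and with $\eta_i$ given by $\CAP$. Let $I=\{i:B_i\cap4B\ne\emptyset\}$. Since $\rho<4\varepsilon r$ on $4B$,
\begin{equation}\label{e:small}
r_i<6\varepsilon r\quad\text{and}\quad LB_i\subset5B\qquad\text{for }i\in I .
\end{equation}
Define
\[
h_t=\sum_ka_k\chi_k,\qquad a_k=\begin{cases}f_{B_k}&\text{if }x_k\in\frac32B,\\0&\text{otherwise.}\end{cases}
\]
The sum is finite, so $h_t\in\F$. Moreover $|h_t|\le\|f\|_\infty$, and $h_t=0$ outside $\frac74B$ by \eqref{e:small}. If $y\in B$ and $\chi_k(y)\neq0$, then $r_k\le2\varepsilon t$, so $x_k\in\frac32B$ and $B_k\subset B(y,t)$. As $f$ is uniformly continuous, $h_t\to f$ uniformly on $B$ when $t\downarrow0$.

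It is enough to prove that $\E(h_t)\lesssim N$. Indeed, $(h_t)$ is then bounded in $\F$. By the Banach--Saks theorem, the Ces\`aro means along some sequence $t_n\downarrow0$ converge in $\F$, and q.e.\ along a subsequence. Their limit is the required function $h$.

\smallskip\noindent\textbf{Step 1: estimates on one ball.} For $i\in I$ put
\[
c_i=f_{8AB_i},\qquad e_i=\E_{LB_i}(f)+\frac1{\phi(r)}\int_{LB_i}f^2\,dm .
\]
By \eqref{e:small} and bounded overlap, $\sum_{i\in I}e_i\lesssim N$. By $\PI$,
\begin{equation}\label{e:pi}
\int_{8AB_i}(f-c_i)^2\,dm\lesssim\phi(r_i)e_i .
\end{equation}
We claim that
\begin{equation}\label{e:coef}
(a_k-c_i)^2\lesssim\frac{\phi(r_i)}{m(B_i)}\,e_i\qquad\text{for }k\sim i .
\end{equation}
If $x_k\in\frac32B$, this follows from \eqref{e:pi} and Jensen's inequality, since $B_k\subset 8B_i$ and $m(B_k)\asymp m(B_i)$. Otherwise $a_k=0$ and $r_i\ge r_k/2\ge\varepsilon r/4$. Then $\phi(r)\lesssim\phi(r_i)$, while $c_i^2\le\phi(r)e_i/m(B_i)$ by Jensen's inequality. This proves \eqref{e:coef}.

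On $2B_i$ we have $h_t-c_i=\sum_{k\sim i}(a_k-c_i)\chi_k$. Hence
\begin{equation}\label{e:short}
\E_{2B_i}(h_t)\lesssim\sum_{k\sim i}(a_k-c_i)^2\E(\chi_k)\lesssim e_i .
\end{equation}
The same identity shows that $|h_t-c_i|\le\max_{k\sim i}|a_k-c_i|$ on $B_i$. Since $J(B_i\times(2B_i)^c)\le\E(\eta_i)\lesssim m(B_i)/\phi(r_i)$, the bound \eqref{e:coef} gives
\[
\int_{B_i\times(2B_i)^c}(h_t(y)-c_i)^2\,J(dy,dz)\lesssim e_i .
\]
Next, $f-c_i$ agrees on $AB_i$ with an element of $\F$. So $\FT$ and \eqref{e:pi} give
\[
\int_{B_i\times(2B_i)^c}(f(y)-c_i)^2\,J(dy,dz)\lesssim\E_{AB_i}(f)+\frac1{\phi(r_i)}\int_{AB_i}(f-c_i)^2\,dm\lesssim e_i .
\]
Combining the last two displays,
\begin{equation}\label{e:long}
\int_{B_i\times(2B_i)^c}(h_t(y)-f(y))^2\,J(dy,dz)\lesssim e_i .
\end{equation}

\noindent\textbf{Step 2: summation.} The measure $\Gamma_c(h_t)$ is carried by $2B\subset\bigcup_{i\in I}B_i$, so $\Gamma_c(h_t)(X)\lesssim N$ by \eqref{e:short}. For the jump part we sort the pairs $(y,z)$ into three cases.

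\emph{Case 1: $y,z\in2B_i$ for some $i\in I$.} These pairs contribute $\lesssim N$ by \eqref{e:short}.

\emph{Case 2: $y,z\in4B$, and Case 1 does not apply.} We use
\[
|\nabla h_t(y,z)|^2\le3|\nabla f(y,z)|^2+3(h_t(y)-f(y))^2+3(h_t(z)-f(z))^2 .
\]
The first term contributes at most $3\E_{4B}(f)$. There is $i\in I$ with $y\in B_i$, and then $z\notin2B_i$. So the second term contributes $\lesssim N$ by \eqref{e:long}. The third term is symmetric to the second.

\emph{Case 3: one of the points, say $z$, is outside $4B$.} Then $\nabla h_t(y,z)=h_t(y)$, which vanishes unless $y\in2B$. If $y\in 2B\cap B_i$, then $i\in I$ and $2B_i\subset4B$ by \eqref{e:small}, so $z\notin2B_i$. We use $h_t(y)^2\le2(h_t(y)-f(y))^2+2f(y)^2$. The first term contributes $\lesssim N$ by \eqref{e:long}, and the second contributes $\lesssim N$ by $\FT$ for the ball $2B$.
\end{proof}

\subsection{Equilibrium potentials}

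Assume $\CAP$ and let $B$ be a ball. Among the functions $u\in\F$ with $u=1$ q.e.\ on $B$ and $u=0$ q.e.\ on $(2B)^c$, there is one of least energy that takes values in $[0,1]$. Indeed, the constraints define a non-empty closed convex set, and a truncated minimizing sequence is bounded in $\F$. We call such a minimizer an \emph{equilibrium potential} for $B\subset2B$. The following Caccioppoli inequality plays the role of the estimates obtained by Maz'ya truncation in \cite{Eri,Mur}.

\begin{lemma}\label{l:cacc}
Let $\psi$ be an equilibrium potential for $B\subset2B$. If $g\in\F$ is bounded and vanishes q.e.\ on $B$ or q.e.\ on $(2B)^c$, then $\int_Xg^2\,d\Gamma(\psi)\le4\E(g)$.
\end{lemma}

\begin{proof}
Put $w=\psi$ in the first case and $w=\psi-1$ in the second. Then $|w|\le1$, and $g^2w\in\F$ vanishes q.e.\ on $B\cup(2B)^c$. By minimality, $\E(\psi,g^2w)=0$. With $\overline u(y,z)=(u(y)+u(z))/2$, the Leibniz rules read
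\[
d\Gamma_c(\psi,g^2w)=g^2\,d\Gamma_c(\psi)+2gw\,d\Gamma_c(\psi,g),\qquad
\nabla\psi\,\nabla(g^2w)=\overline{g^2}\,|\nabla\psi|^2+2\,\overline g\,\overline w\,\nabla\psi\,\nabla g .
\]
As $J$ is symmetric, the two first terms integrate to $S=\int g^2\,d\Gamma(\psi)$, which is finite. Since $\overline g^{\,2}\le\overline{g^2}$, the Cauchy--Schwarz inequality gives $S\le2S^{1/2}\E(g)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume $\CAP$ and $\FT$. Let $\psi$ be an equilibrium potential for $B\subset2B$, and let $f\in\F\cap C_c(X)$. Let $h$ and $h'$ be given by Lemma \ref{l:blend} for $B$ and for $3B$ respectively. Then $f=h+(h'-h)$ q.e.\ on $3B$. Here $h$ vanishes q.e.\ on $(2B)^c$ and $h'-h$ vanishes q.e.\ on $B$. By Lemma \ref{l:cacc},
\[
\int_{3B}f^2\,d\Gamma(\psi)\le8\E(h)+8\E(h'-h)\lesssim\E_{15AB}(f)+\frac1{\phi(r)}\int_{15AB}f^2\,dm .
\]
Regularity and Fatou's lemma extend this to all $f\in\F$, which proves $\CS$.

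Conversely, let $\psi$ be as in $\CS$. Since $|\nabla\psi|=1$ on $B\times(2B)^c$, the left side of $\FT$ is at most $\int_Bf^2\,d\Gamma(\psi)$. So $\FT$ holds. Taking $f=1$ on $3B\cup AB$ gives $\Gamma(\psi)(3B)\lesssim m(B)/\phi(r)$. Finally $\E(\psi)\le2\Gamma(\psi)(3B)$, because $\psi$ vanishes outside $2B$ and $J$ is symmetric.
\end{proof}

\subsection{Self-improvement of the cutoff Sobolev inequality}

We combine the covering argument of \cite{Mur} with the weighted sum of cutoff functions introduced in \cite{AB}. Let $\Gamma^s(u)$ be defined like $\Gamma(u)$, but keeping only the jumps of length less than $s$.

\begin{proof}[Proof of Theorem \ref{t:annulus}]
By Theorem \ref{t:main}, $\CS$ holds with some $A\ge3$. Let $\psi_{z,s}$ be the cutoff function that it provides for $B(z,s)$. We have seen that $\E(\psi_{z,s})\lesssim V(z,s)/\phi(s)$. The measure $\Gamma^s(\psi_{z,s})$ is carried by $B(z,3s)$, so
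\begin{equation}\label{e:ball}
\int_Xf^2\,d\Gamma^s(\psi_{z,s})\lesssim\E_{B(z,As)}(f)+\frac1{\phi(s)}\int_{B(z,As)}f^2\,dm .
\end{equation}
Let $q\in(0,1)$, to be chosen at the end, and put $\theta=q^{1/\beta_2}$. Only the constants denoted $C_q$ will depend on $q$. For $n\ge0$ set
\[
R_n=R+(1-\theta^n)r,\qquad M_n=\frac{R_n+R_{n+1}}2,\qquad s_n=\frac{R_{n+1}-R_n}{2A+8}.
\]
The annuli $U_n=B(x,R_{n+1})\setminus B(x,R_n)$ partition $U$. By \eqref{e:scale},
\begin{equation}\label{e:sn}
1/\phi(s_n)\le C_q\,q^{-n}/\phi(r).
\end{equation}
Let $\psi_n$ be the maximum of the functions $\psi_{z,s_n}$, as $z$ runs over a maximal $s_n$-separated subset of $B(x,M_n)$. It is a cutoff function for $B(x,M_n)\subset B(x,M_n+2s_n)$. Thus $\psi_n$ is constant on $B(y,s_n)$ unless $y$ lies in
\[
S_n=\{y:M_n-s_n\le d(x,y)\le M_n+3s_n\}\subset U_n ,
\]
and so $\Gamma^{s_n}(\psi_n)$ is carried by $S_n$. Also $\Gamma^{s_n}(\psi_n)\le\sum_z\Gamma^{s_n}(\psi_{z,s_n})$. Only those $z$ for which $B(z,3s_n)$ meets $S_n$ contribute on $S_n$. For these $z$ the balls $B(z,As_n)$ lie in $U_n$ and have bounded overlap. Summing \eqref{e:ball} gives
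\begin{equation}\label{e:shell}
\int_Xf^2\,d\Gamma^{s_n}(\psi_n)\le C_0\E_{U_n}(f)+\frac{C_0}{\phi(s_n)}\int_{U_n}f^2\,dm .
\end{equation}

Put $a_n=(1-q)q^n$ and $\psi=\sum_{n\ge0}a_n\psi_n$. Since $\E(\psi_n)\lesssim V(x,R+r)/\phi(s_n)$, the series converges in $\F$ by \eqref{e:sn}. Its sum is a cutoff function for $B(x,R)\subset B(x,R+r)$, and
\begin{equation}\label{e:weight}
\psi\ge\sum_{k>n}a_k=\frac q{1-q}\,a_n\qquad\text{on }U_n .
\end{equation}
The sets $S_n$ are disjoint, so $\Gamma_c(\psi)=\sum_na_n^2\Gamma_c(\psi_n)$. Given $y\ne z$, let $k$ be the least index with $s_k\le d(y,z)$. At most one $n<k$ has $\nabla\psi_n(y,z)\ne0$, since this forces $y\in S_n$. The terms with $n\ge k$ contribute at most $q^k$ to $|\nabla\psi(y,z)|$. Therefore
\[
|\nabla\psi|^2\le2\sum_na_n^2|\nabla\psi_n|^2\one_{\{d<s_n\}}+2\sum_nq^{2n}\one_{\{d\ge s_n\}} .
\]
By $\TJ$ and \eqref{e:sn}, it follows that $\Gamma(\psi)\le2\sum_na_n^2\Gamma^{s_n}(\psi_n)+C_q\phi(r)^{-1}m$. Now \eqref{e:shell} and \eqref{e:sn} give
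\[
\int_Wf^2\,d\Gamma(\psi)\le2C_0\sum_na_n^2\E_{U_n}(f)+\frac{C_q}{\phi(r)}\int_Wf^2\,dm .
\]
By \eqref{e:weight}, this implies \eqref{e:annulus} once $q$ is so close to $1$ that $2C_0(1-q)^2/q^2\le\delta$.
\end{proof}

\subsection{Harnack inequalities and diffusions with jumps}

\begin{proof}[Proof of Theorem \ref{t:phi}]
Let $(*)$ denote $\CSJ$ in case (a), and the cutoff condition of \cite{CKW20b} in case (b); see Remark \ref{r:ckw}. Under the hypotheses of the theorem, \cite[Theorem 1.20]{CKW20a} and \cite[Theorem 1.18]{CKW20b} state that
\[
\PHI\iff\PI+\JP_\le+(*)+\UJS .
\]
In case (b), \cite[Theorem 1.13]{CKW20b} states that
\[
\mathrm{HK}_-(\phi_c,\phi_j)\iff\PI+\mathrm J(\phi_j)+(*).
\]
Condition $(*)$ implies $\CAP$: take $R=r$ and $f=1$ on $B(x,3r)$, argue as in the proof of Theorem \ref{t:main}, and use Remark \ref{r:basic}(b). Conversely, $\PI$, $\CAP$ and $\JP_\le$ imply $(*)$ by Theorem \ref{t:annulus}. Since $\phi\le\phi_j$, condition $\mathrm J(\phi_j)$ implies $\JP_\le$.

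It remains to show that $\UJS$ and $\CAP$ imply $\JP_\le$. Let $r=d(y,z)/8$, and let $\eta$ be given by $\CAP$ for $B(y,r)$. Applying $\UJS$ once in each variable, we get for almost every $(y,z)$
\[
J(y,z)\lesssim\frac{J(B(y,r)\times B(z,r))}{V(y,r)V(z,r)}\le\frac{\E(\eta)}{V(y,r)V(z,r)}\lesssim j(y,d(y,z)).\qedhere
\]
\end{proof}

\subsection{Stable-like estimates without reverse volume doubling}

The necessity part of Theorem \ref{t:hk} is standard. We record it in a form needed later. Let $\mathcal L$ be the generator of $(P_t)$.

\begin{lemma}\label{l:nec}
Let $(\E,\F)$ be a regular pure jump form satisfying $\HK$. Then $\JP$ and $\CAP$ hold. More precisely, for each ball $B=B(x,r)$ there is $u$ in the domain of $\mathcal L$ with
\[
\E(u)+\phi(r)\|\mathcal Lu\|_2^2\lesssim m(B)/\phi(r),
\]
such that $\psi=(Cu-1)^+\wedge1$ is a cutoff function for $B\subset2B$. Here $C$ does not depend on $B$.
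\end{lemma}

\begin{proof}
For non-negative $f,g\in\F\cap C_c(X)$ with disjoint supports,
\[
2\int f(y)g(z)\,J(dy,dz)=-\E(f,g)=\lim_{t\downarrow0}t^{-1}\langle P_tf,g\rangle\asymp\iint f(y)g(z)\,j(y,d(y,z))\,m(dy)\,m(dz).
\]
By regularity, this gives $\JP$. Let $0<\varepsilon\le1/4$, $t=\phi(\varepsilon r)$ and $u=P_t\one_{\frac54B}$. For almost every $y\in B$, integrating the lower bound over $B(y,\varepsilon r)$ gives $u(y)\ge c$, with $c>0$ independent of $\varepsilon$. For almost every $y\notin\frac74B$, the upper bound gives $u(y)\lesssim t/\phi(r)$. Fix $\varepsilon$ so small that the latter bound is at most $c/2$, and take $C=2/c$. The spectral theorem gives $t\E(u)+t^2\|\mathcal Lu\|_2^2\lesssim m(B)$.
\end{proof}

For sufficiency we use an auxiliary space. Malmquist \cite{Mal} introduced this idea in order to treat atoms, by replacing each atom with an ultrametric space. We take instead a product with an unbounded ultrametric space, and couple the jumps of the two coordinates.

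\begin{proof}[Proof of Theorem \ref{t:hk}]
Assume $\JP$ and $\CAP$. We may normalize $\phi(1)=1$.

\smallskip\noindent\textbf{Step 1: the lifted kernel.} Let $Y=\mathbb Q_2$ be the $2$-adic numbers, with norm $|\cdot|$ and Haar measure $\nu$. Balls in $Y$ are compact and open, those centred at $0$ are subgroups, and a ball of radius $s$ has measure $\asymp s$. Equip $\wt X=X\times Y$ with the maximum metric and the measure $m\otimes\nu$. A ball of radius $s$ centred at $(y,u)$ has measure $\asymp sV(y,s)$, so $\wt X$ satisfies $\VD$ and $\RVD$. For all $y\in X$ and $s>0$,
\begin{equation}\label{e:fibre}
\int_Y\frac{j(y,s\vee|w|)}{s\vee|w|}\,\nu(dw)\asymp j(y,s).
\end{equation}
The lower bound comes from $\{|w|\le s\}$, and the upper bound from a dyadic sum and \eqref{e:scale}. With $D=d(y,z)\vee|w|$, define
\[
\wt J(y,z,w)=\frac{b(y,z)}{D\,(V(y,D)+V(z,D))\,\phi(D)} .
\]
Here $b(y,y)=1$, and for $y\ne z$ the factor $b(y,z)$ is determined by
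\begin{equation}\label{e:marginal}
\int_Y\wt J(y,z,w)\,\nu(dw)=J(y,z).
\end{equation}
The function $b$ is symmetric, and $b\asymp1$ by \eqref{e:fibre}. Hence $\wt J(y,z,u-v)$ is a symmetric jump kernel between $(y,u)$ and $(z,v)$ which satisfies $\JP$ on $\wt X$. Let $\wt\E$ be the associated quadratic form. By Remark \ref{r:basic}(a),
\begin{equation}\label{e:vtail}
\int_X\int_{|w|\ge s}\wt J(y,z,w)\,\nu(dw)\,m(dz)\lesssim\frac1{\phi(s)} .
\end{equation}

\noindent\textbf{Step 2: the heat kernel on $\wt X$.} Let $Z\subset Y$ be a ball of radius $s$, and let $f\in\F$. We use \eqref{e:marginal} for jumps within $X\times Z$, and \eqref{e:vtail} for jumps leaving it. This gives
\begin{equation}\label{e:tensor}
\wt\E(f\otimes\one_Z)\lesssim\nu(Z)\bigl(\E(f)+\phi(s)^{-1}\|f\|_2^2\bigr).
\end{equation}
Let $\mathcal C$ consist of the finite sums $\sum_kf_k\otimes\one_{Z_k}$, with $f_k\in\F\cap C_c(X)$ and disjoint balls $Z_k$. It is a linear space, uniformly dense in $C_c(\wt X)$ and stable under normal contractions. The form $\wt\E$ is closed on its maximal domain, by Fatou's lemma. So the closure $(\wt\E,\wt\F)$ of $(\wt\E,\mathcal C)$ is a regular pure jump Dirichlet form. By \eqref{e:tensor}, $\wt\F$ contains $f\otimes\one_Z$ for every $f\in\F$. Taking $f$ to be a cutoff function, and using Remark \ref{r:basic}(b), we get $\CAP$ on $\wt X$.

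Theorem \ref{t:annulus} now gives $\CSJ$ on $\wt X$. By \cite[Theorem 1.13]{CKW21}, the conditions $\VD$, $\RVD$, $\JP$ and $\CSJ$ imply $\HK$. So the semigroup $(\wt P_t)$ has a kernel satisfying
\begin{equation}\label{e:lifthk}
\wt p_t((y,u),(z,v))\asymp t\,\frac{j(y,s\vee|u-v|)}{s\vee|u-v|},\qquad s=d(y,z)\vee\phi^{-1}(t).
\end{equation}

\noindent\textbf{Step 3: projection to $X$.} Let $Z_n=\{|w|\le2^n\}$. The map $\iota f=\nu(Z_n)^{-1/2}f\otimes\one_{Z_n}$ is an isometry of $L^2(X)$ into $L^2(\wt X)$. Its adjoint is $\iota^*\Phi=\nu(Z_n)^{-1/2}\int_{Z_n}\Phi(\cdot,v)\,\nu(dv)$, and it maps $\mathcal C$ into $\F$. Let $f\in\F$ and $\Phi\in\mathcal C$. As $Z_n$ is a subgroup, the jumps with $u-v\in Z_n$ contribute to $\wt\E(\iota f,\Phi)$ exactly
\[
\iint\nabla f\,\nabla(\iota^*\Phi)\,J_n(y,z)\,m(dy)\,m(dz),\qquad J_n(y,z)=\int_{Z_n}\wt J(y,z,w)\,\nu(dw).
\]
By \eqref{e:marginal} and \eqref{e:vtail}, the remaining jumps on $\wt X$, and the kernel $J-J_n$ on $X$, define bounded forms on $L^2$ of norm $\lesssim1/\phi(2^n)$. Hence
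\begin{equation}\label{e:inter}
|\wt\E(\iota f,\Phi)-\E(f,\iota^*\Phi)|\lesssim\|f\|_2\|\Phi\|_2/\phi(2^n).
\end{equation}
Taking $f=\iota^*\Phi$ and using \eqref{e:tensor}, we see that $\iota^*:\mathcal C\to\F$ is bounded for the form norms. So $\iota^*\wt\F\subset\F$, and \eqref{e:inter} holds for all $\Phi\in\wt\F$.

For $f,g\in L^2(X)$ and $0<\tau<t$, the derivative of $\tau\mapsto\langle\wt P_\tau\iota g,\iota P_{t-\tau}f\rangle$ is
\[
-\wt\E(\wt P_\tau\iota g,\iota P_{t-\tau}f)+\E(\iota^*\wt P_\tau\iota g,P_{t-\tau}f).
\]
By \eqref{e:inter}, it follows that $|\langle\wt P_t\iota g,\iota f\rangle-\langle g,P_tf\rangle|\lesssim t\|f\|_2\|g\|_2/\phi(2^n)$. For $f,g\ge0$, \eqref{e:lifthk} gives
\[
\langle\wt P_t\iota g,\iota f\rangle\asymp t\iint f(y)g(z)\int_{Z_n}\frac{j(y,s\vee|w|)}{s\vee|w|}\,\nu(dw)\,m(dy)\,m(dz),
\]
with $s$ as in \eqref{e:lifthk}. Let $n\to\infty$. By monotone convergence and \eqref{e:fibre},
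\[
\langle g,P_tf\rangle\asymp t\iint f(y)g(z)\,j\bigl(y,d(y,z)\vee\phi^{-1}(t)\bigr)\,m(dy)\,m(dz).
\]
The left side is given by a measure on $X\times X$, so the Radon--Nikodym theorem yields $\HK$.
\end{proof}

\subsection{The range of scale functions}

We use \cite[Proposition 2.1]{Mur}: \emph{under $\VD$, a regular pure jump Dirichlet form satisfying $\JP$ and $\CAP$ has domain $\widehat\F$.} Write $\osc_s f=\sup_{d(y,z)<s}|f(y)-f(z)|$.

\begin{lemma}\label{l:average}
Apply Lemma \ref{l:cover} with $\rho\equiv s$, $L=8$ and Borel functions $\eta_i$. Put $Tf=\sum_if_{B_i}\chi_i$. The following hold, with constants depending only on $C_D$.
\begin{enumerate}[(i)]
\item $\|f-Tf\|_2^2\lesssim Q_{6s}(f)$ and $\sup|f-Tf|\le\osc_{6s}f$.
\item If $M$ is a measure on $\{(y,z):d(y,z)<s\}$ with $\int|\nabla\eta_i|^2dM\le b\,m(B_i)$ for all $i$, then $\int|\nabla Tf|^2dM\lesssim b\,Q_{6s}(f)$.
\item If $\sigma\le s$ and $\osc_\sigma\eta_i\le b$ for all $i$, then $\osc_\sigma Tf\lesssim b\osc_{6s}f$.
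\end{enumerate}
\end{lemma}

\begin{proof}
The value $Tf(y)$ is an average of $f$ over $B(y,3s)$ with respect to a density $\lesssim1/V(y,s)$. This gives (i). If $y\in B_i$ and $d(y,z)<s$, then
\[
\nabla Tf(y,z)=\sum_{k\sim i}(f_{B_k}-f_{B_i})\nabla\chi_k(y,z).
\]
For $k\sim i$, points of $B_i$ and $B_k$ are less than $6s$ apart. Hence $|f_{B_k}-f_{B_i}|\le\osc_{6s}f$. By Jensen's inequality and bounded overlap, also $\sum_i\sum_{k\sim i}m(B_i)(f_{B_k}-f_{B_i})^2\lesssim Q_{6s}(f)$. Now (ii) and (iii) follow from Lemma \ref{l:cover}(iii).
\end{proof}

The implication (a)$\Rightarrow$(d) below is a gain of differentiability, in the spirit of the Euclidean results of \cite{BR,KMS}. The implication (c)$\Rightarrow$(b) uses the submultiplicativity of discrete capacities, as in \cite{BK,Kig}.

\begin{proof}[Proof of Theorem \ref{t:range}]
The implication (d)$\Rightarrow$(c) is trivial. So is (b)$\Rightarrow$(a), using the kernel $1/((V(y,d)+V(z,d))\phi(d))$ with $d=d(y,z)$. For $\phi(r)=r^\beta$ we have $\omega_\phi(\lambda)=\lambda^\beta\sup_{x,r}\kappa(x,r,\lambda)$. So $\beta<\beta_*$ implies (c), and (d) implies $\beta_*\ge\beta+\varepsilon$. Two implications remain.

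\smallskip\noindent\textbf{(a)$\Rightarrow$(d).} Fix $B=B(x,r)$, put $K=m(B)/\phi(r)$, and take $u$ and $\psi$ from Lemma \ref{l:nec}. Let $\mu$ be the image of the measure $|\nabla u|^2J$ under $(y,z)\mapsto d(y,z)$. It is a measure on $(0,\infty)$ of total mass $\E(u)\lesssim K$. With $\gamma=\beta_1/2$, put
\[
G(s)=\int\Bigl(\frac\ell s\wedge\frac s\ell\Bigr)^\gamma\mu(d\ell).
\]
For $d=d(y,z)<6s$, we have $1/V(y,6s)\lesssim\phi(d)J(y,z)$ and $\phi(d)\lesssim\phi(s)(d/s\wedge s/d)^\gamma$. Hence $Q_{6s}(u)\lesssim\phi(s)G(s)$.

Let $s\le r$. Form $T$ at scale $s$ from the cutoff functions in $\CAP$, and put $w=u-Tu$. Lemma \ref{l:average} gives
\begin{equation}\label{e:Tu}
\|w\|_2^2\lesssim\phi(s)G(s),\qquad\int_{\{d<s\}}|\nabla Tu|^2\,dJ\lesssim G(s).
\end{equation}
Together with $\TJ$, this shows that $Tu\in\widehat\F=\F$. The identity $\E(u,w)=-\langle\mathcal Lu,w\rangle$ can be written as
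\[
\mu((0,s))=\int_{\{d<s\}}\nabla u\,\nabla Tu\,dJ-\int_{\{d\ge s\}}\nabla u\,\nabla w\,dJ-\langle\mathcal Lu,w\rangle .
\]
By \eqref{e:Tu}, the first term is at most $\frac12\mu((0,s))+CG(s)$. Since $\gamma<\beta_1$, a dyadic sum gives $\int_{d(y,z)\ge s}(d(y,z)/s)^\gamma J(y,z)\,m(dz)\lesssim1/\phi(s)$. So the second term is bounded by
\[
G(s)^{1/2}\Bigl(\int_{\{d\ge s\}}(d/s)^\gamma|\nabla w|^2\,dJ\Bigr)^{1/2}\lesssim G(s)^{1/2}\,\phi(s)^{-1/2}\|w\|_2\lesssim G(s).
\]
The third term is at most $\phi(s)\|\mathcal Lu\|_2^2+\|w\|_2^2/\phi(s)$. Altogether,
\begin{equation}\label{e:hole}
\mu((0,s))\le C_1G(s)+C_1(s/r)^{\beta_1}K,\qquad0<s\le r .
\end{equation}

Let $0<\varepsilon\le\gamma/2$ and $0<\sigma\le r$, and put $W(\ell)=(r/(\ell\vee\sigma))^\varepsilon$. We integrate \eqref{e:hole} over $(\sigma,r)$ against $\varepsilon W(s)\,ds/s=-W'(s)\,ds$. The left side becomes $\int(W-1)^+d\mu\ge\int W\,d\mu-\E(u)$. Since $W(s)\le W(\ell)(\ell/s\vee s/\ell)^\varepsilon$, the term containing $G$ is at most $2C_1\varepsilon(\gamma-\varepsilon)^{-1}\int W\,d\mu$. The last term is $\lesssim K$. As $W$ is bounded, $\int W\,d\mu$ is finite. Fixing $\varepsilon$ small, depending only on $C_1$ and $\gamma$, we conclude that $\int W\,d\mu\lesssim K$. In particular, $\mu((0,\sigma))\lesssim(\sigma/r)^\varepsilon K$. Therefore
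\[
Q_\sigma(\psi)\lesssim Q_\sigma(u)\lesssim\phi(\sigma)\,\mu((0,\sigma))\lesssim(\sigma/r)^\varepsilon\,\frac{\phi(\sigma)}{\phi(r)}\,m(B).
\]
Taking $\sigma=r/\lambda$ gives (d).

\smallskip\noindent\textbf{(c)$\Rightarrow$(b).} Let $N\ge2$ be an integer, let $\lambda\ge1$, and let $\omega>\omega_\phi(\lambda)$. Given $s>0$, put $s'=s/(4N)$ and $\sigma=s'/\lambda$. We first construct, for each ball $B_i=B(x_i,s)$, a function $\eta_i$ such that
\begin{equation}\label{e:eta}
\one_{B_i}\le\eta_i\le\one_{2B_i},\qquad\osc_\sigma\eta_i\le\frac1N,\qquad Q_\sigma(\eta_i)\le C_N\,\omega\,\frac{\phi(\sigma)}{\phi(s)}\,m(B_i),
\end{equation}
where $C_N$ does not depend on $\lambda$ or $\omega$. For $0\le k<N$, cover $B(x_i,s+4ks')$ by balls of radius $s'$ centred in it, their number being bounded in terms of $N$ and $C_D$. For each of these balls choose a nearly optimal function in the definition of $\kappa(\cdot,s',\lambda)$, and let $\zeta_k$ be the maximum of the chosen functions. Then $\zeta_k=1$ on $B(x_i,s+4ks')$ and $\zeta_k=0$ outside $B(x_i,s+(4k+2)s')$. Moreover $Q_\sigma(\zeta_k)$ obeys the last bound in \eqref{e:eta}. If $d(y,z)<\sigma$, then $\nabla\zeta_k(y,z)\neq0$ for at most one $k$. So $\eta_i=N^{-1}\sum_k\zeta_k$ satisfies \eqref{e:eta}.

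Let $T_s$ be the operator of Lemma \ref{l:average} built from these functions. Choose $N$ large, and then use (c) to choose $\lambda$ so that $\omega$ can be taken small in terms of $N$. The lemma then gives, for all $s>0$,
\begin{equation}\label{e:contract}
\osc_\sigma T_sf\le\frac12\osc_{6s}f,\qquad\frac{Q_\sigma(T_sf)}{\phi(\sigma)}\le\frac12\,\frac{Q_{6s}(f)}{\phi(6s)} .
\end{equation}
From now on $N$ and $\lambda$ are fixed, and constants may depend on them.

Given $B=B(x,r)$, put $K=m(B)/\phi(r)$ and
\[
t_n=\tfrac r8(24N\lambda)^{-n},\qquad g_0=\one_{\frac32B},\qquad g_{n+1}=T_{t_n/6}\,g_n .
\]
By $\VD$, $Q_t(f)\lesssim\|f\|_2^2$ for all $t$ and $f$. So \eqref{e:contract} and Lemma \ref{l:average}(i) give
\[
\osc_{t_n}g_n\le2^{-n},\qquad\sup|g_{n+1}-g_n|\le2^{-n},\qquad Q_{t_n}(g_n)+\|g_{n+1}-g_n\|_2^2\lesssim2^{-n}\phi(t_n)K .
\]
Hence $g_n$ converges uniformly to a function $g$ with $\osc_{t_n}g\to0$, so $g$ is continuous. The $n$th step averages over distances less than $t_n/2$, and $\sum_nt_n/2\le r/8$. Thus $\one_B\le g\le\one_{2B}$. Furthermore,
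\[
Q_{t_n}(g)\lesssim Q_{t_n}(g_n)+\|g-g_n\|_2^2\lesssim2^{-n}\phi(t_n)K .
\]
Let $J$ be any kernel as in (b). Splitting into the ranges $t_{n+1}\le d<t_n$ and $d\ge t_0$, we obtain
\[
\int|\nabla g|^2\,dJ\lesssim\sum_n\frac{Q_{t_n}(g)}{\phi(t_n)}+\frac{\|g\|_2^2}{\phi(r)}\lesssim K .
\]
So the algebra $\widehat\F\cap C_c(X)$ separates points and vanishes nowhere. By the Stone--Weierstrass theorem it is uniformly dense in $C_c(X)$. It is stable under normal contractions, so its closure is a regular pure jump Dirichlet form, and this form satisfies $\JP$ and $\CAP$. Its domain is $\widehat\F$ by \cite[Proposition 2.1]{Mur}, and it satisfies $\HK$ by Theorem \ref{t:hk}.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition \ref{p:examples}(a)]
Points have zero capacity in $H^{1/2}(\mathbb R)$. So there are $g_k\in C_c^\infty(-\frac14,\frac14)$, equal to $1$ near $0$, with $\|g_k\|_{H^{1/2}}\to0$. Choose $\varepsilon_k\in(0,\frac18)$ so that $g_k=1$ on $[0,\varepsilon_k]$. Put $I_k=10k+[0,\varepsilon_k]$ and $I_k'=I_k+1$, and define
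\[
J(y,z)=|y-z|^{-2}+\sum_{k\ge1}\varepsilon_k^{-2}\bigl(\one_{I_k\times I_k'}+\one_{I_k'\times I_k}\bigr)(y,z).
\]
Let $\F$ be the closure of the compactly supported Lipschitz functions. This gives a regular pure jump form satisfying $\JP_\ge$, and hence $\PI$. Consider the $r^{-1}$-Lipschitz cutoff function for $B(x,r)\subset B(x,2r)$. The first term of $J$ contributes $\lesssim1$ to its energy. At most $C(1+r)$ terms of the sum contribute, and each gives $\lesssim1\wedge r^{-2}$. So $\CAP$ holds.

Let $f_k(y)=g_k(y-10k)+g_k(y-10k-1)$. It equals $1$ on $I_k\cup I_k'$ and vanishes on all the other intervals. So the sum in $J$ contributes nothing to its energy, and $\E(f_k)+\|f_k\|_2^2\to0$. On the other hand, for $B=B(10k,\frac14)$ and every cutoff function $\psi$ for $B\subset2B$,
\[
\int_Bf_k^2\,d\Gamma(\psi)\ge\int_{B\times(2B)^c}f_k(y)^2\,J(dy,dz)\ge J(I_k\times I_k')\ge1 .
\]
Thus $\FT$, $\CS$ and $\CSJ$ all fail.
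\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}(b)]
Let $G=\{0,1,2,\dots\}^2$ with the maximum norm, and let $H=\{a\in G:a_2=0\}$. For $a\ne b$ in $G$, let $\ell(a,b)$ be the side of the smallest dyadic square $2^nv+\{0,\dots,2^n-1\}^2$, $v\in G$, that contains both points. Note that $\ell(a,b)\ge|a-b|$. Put
\[
c(a,b)=\begin{cases}\ell(a,b)^{-5}&\text{if }a,b\notin H,\\1&\text{if }a,b\in H\text{ and }|a-b|=1,\\0&\text{otherwise.}\end{cases}
\]
Let $X=G\times[0,1]$, with the maximum metric and the product of counting measure and Lebesgue measure. Then $V(x,r)\asymp r\vee r^2$. Let $\gamma\in\{1,2\}$ and $\phi(r)=r^\gamma\vee r^3$. On $[0,1]$, use the form $\E_0(g)=\iint(g(s)-g(t))^2|s-t|^{-2}\,ds\,dt$ if $\gamma=1$, and $\E_0(g)=\int(g')^2$ if $\gamma=2$. Define
\[
\E(f)=\sum_a\E_0(f(a,\cdot))+\sum_{a\ne b}c(a,b)\iint(f(a,s)-f(b,t))^2\,ds\,dt .
\]
The second term is bounded on $L^2$, so this is a regular Dirichlet form. It satisfies $\JP_\le$. It is pure jump if $\gamma=1$, and has both parts if $\gamma=2$.

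\emph{Capacity.} For $r\le8$, Lipschitz cutoff functions suffice. For $r>8$ we use a function of $a$ alone. On $H$ we take an $r^{-1}$-Lipschitz cutoff function, whose energy is $\lesssim1/r$. Off $H$ we take the indicator of the union of the dyadic squares of side $2^n\in(r/2,r]$ that meet the projection of the ball. Its energy is $\lesssim r^2\sum_{k>n}4^k2^{-5k}\lesssim1/r$. Since $V(x,r)/\phi(r)\asymp1/r$, condition $\CAP$ holds.

\emph{Faber--Krahn, with $\vartheta=1$.} Let $f$ vanish outside an open set $D\subset B(x,r)$. Suppose first that $m(D)\le\frac12$. The one-dimensional Faber--Krahn inequality in each fibre gives $\|f\|_2^2\lesssim m(D)^\gamma\E(f)$. This suffices, because $m(D)^{\gamma-1}\lesssim\phi(r)/V(x,r)$.

Now suppose that $m(D)>\frac12$. Then $r\gtrsim1$, and we must show that $\|f\|_2^2\lesssim r\,m(D)\E(f)$. Each $a\notin H$ lies in a dyadic square $Q$ with $8m(D)\le\#Q<32m(D)$. The part of $(Q\setminus(H\cup\{a\}))\times[0,1]$ outside $D$ has measure at least $m(D)$. So the jump rate from $(a,s)$ into $D^c$ is $\gtrsim m(D)^{-3/2}\gtrsim1/(r\,m(D))$. This bounds the integral of $f^2$ off $H\times[0,1]$. For $a\in H$, let $f_a$ be the mean of $f(a,\cdot)$. Telescoping along $H$ to a fibre outside the ball gives $f_a^2\lesssim r\E(f)$. Also $\int(f(a,s)-f_a)^2ds\le\E_0(f(a,\cdot))$. So the integral of $f^2$ over $H\times[0,1]$ is $\lesssim(1+r\,m(D))\E(f)$, as required.

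\emph{Failure of the upper bound.} Let $f=(1-a_1/R)^+$ on $H\times[0,1]$ and $f=0$ elsewhere, with $R$ large. Then $\|f\|_1\asymp\|f\|_2^2\asymp R$ and $\E(f)\lesssim1/R$. For $t=c_0R^2$ with $c_0$ small and fixed,
\[
\langle P_tf,f\rangle\ge\|f\|_2^2-t\E(f)\gtrsim R .
\]
The bound $p_t(y,z)\lesssim1/V(y,\phi^{-1}(t))\asymp t^{-2/3}$ would give $\langle P_tf,f\rangle\lesssim R^{2/3}$. This is a contradiction as $R\to\infty$.
\end{proof}

\begin{thebibliography}{CKW20b}

\bibitem[AB]{AB} \textsc{Andres, S., Barlow, M.~T.} Energy inequalities for cutoff functions and some applications. \emph{J. Reine Angew. Math.} \textbf{699} (2015), 183--215.

\bibitem[Ant]{Ant} \textsc{Anttila, R.} An approach to sub-Gaussian heat kernel estimates via analysis on metric spaces. arXiv:2509.04155.

\bibitem[BB]{BB} \textsc{Barlow, M.~T., Bass, R.~F.} Stability of parabolic Harnack inequalities. \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 1501--1533.

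\bibitem[BBK]{BBK} \textsc{Barlow, M.~T., Bass, R.~F., Kumagai, T.} Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps. \emph{Math. Z.} \textbf{261} (2009), 297--320.

\bibitem[BR]{BR} \textsc{Bass, R.~F., Ren, H.} Meyers inequality and strong stability for stable-like operators. \emph{J. Funct. Anal.} \textbf{265} (2013), 28--48.

\bibitem[BK]{BK} \textsc{Bourdon, M., Kleiner, B.} Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups. \emph{Groups Geom. Dyn.} \textbf{7} (2013), 39--107.

\bibitem[CKW20a]{CKW20a} \textsc{Chen, Z.-Q., Kumagai, T., Wang, J.} Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms. \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 3747--3803.

\bibitem[CKW20b]{CKW20b} \textsc{Chen, Z.-Q., Kumagai, T., Wang, J.} Heat kernel estimates and parabolic Harnack inequalities for symmetric Dirichlet forms. \emph{Adv. Math.} \textbf{374} (2020), 107269.

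\bibitem[CKW21]{CKW21} \textsc{Chen, Z.-Q., Kumagai, T., Wang, J.} Stability of heat kernel estimates for symmetric non-local Dirichlet forms. \emph{Mem. Amer. Math. Soc.} \textbf{271} (2021), no.~1330.

\bibitem[Eri]{Eri} \textsc{Eriksson-Bique, S.} On the resistance conjecture. arXiv:2602.05477.

\bibitem[FOT]{FOT} \textsc{Fukushima, M., Oshima, Y., Takeda, M.} \emph{Dirichlet forms and symmetric Markov processes.} 2nd ed., de Gruyter, Berlin, 2011.

\bibitem[GSYZ]{GSYZ} \textsc{Gao, J., Song, Y., Yu, Z., Zhang, J.} Some open problems on sub-Gaussian upper estimates of heat kernels. arXiv:2611.36450.

\bibitem[Gri]{Gri} \textsc{Grigor'yan, A.} The heat equation on noncompact Riemannian manifolds. \emph{Math. USSR Sbornik} \textbf{72} (1992), 47--77.

\bibitem[GHH18]{GHH18} \textsc{Grigor'yan, A., Hu, E., Hu, J.} Two-sided estimates of heat kernels of jump type Dirichlet forms. \emph{Adv. Math.} \textbf{330} (2018), 433--515.

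\bibitem[GHH24]{GHH24} \textsc{Grigor'yan, A., Hu, E., Hu, J.} Mean value inequality and generalized capacity on doubling spaces. \emph{Pure Appl. Funct. Anal.} \textbf{9} (2024), 111--168.

\bibitem[GHL]{GHL} \textsc{Grigor'yan, A., Hu, J., Lau, K.-S.} Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces. \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1485--1549.

\bibitem[Kig]{Kig} \textsc{Kigami, J.} \emph{Conductive homogeneity of compact metric spaces and construction of $p$-energy.} Mem. Eur. Math. Soc. \textbf{5}, 2023.

\bibitem[KL]{KL} \textsc{Kong, S.-L., Lau, K.-S.} Critical exponents of induced Dirichlet forms on self-similar sets. arXiv:1612.01708.

\bibitem[KMS]{KMS} \textsc{Kuusi, T., Mingione, G., Sire, Y.} Nonlocal self-improving properties. \emph{Anal. PDE} \textbf{8} (2015), 57--114.

\bibitem[Mal]{Mal} \textsc{Malmquist, J.} Stability results for symmetric jump processes on metric measure spaces with atoms. \emph{Potential Anal.} \textbf{59} (2023), 167--235.

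\bibitem[Mur]{Mur} \textsc{Murugan, M.} A simplified characterization of stable-like heat kernel estimates. arXiv:2602.06388.

\bibitem[Sal]{Sal} \textsc{Saloff-Coste, L.} A note on Poincar\'e, Sobolev, and Harnack inequalities. \emph{Internat. Math. Res. Notices} (1992), no.~2, 27--38.

\end{thebibliography}
\end{document}
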